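\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\length}{length}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\FF}{\mathbb F}\newcommand{\ZZ}{\mathbb Z}
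\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\Large\bf Descent along flat quotients in arbitrary complexity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Romagny, Rydh and Zalamansky proved that, for a groupoid of complexity at most~$1$ with flat Keel--Mori quotient, an equivariant object descends as soon as the stabilizer acts trivially on it. We show that this fails in complexity~$2$. We then prove a descent theorem with no hypothesis on the complexity, in which the stabilizer is replaced by an infinitesimal thickening. For smooth groupoids on normal schemes we find the optimal thickening: it is cut out by the $(q/p)$-th power of the ideal of the stabilizer, where $q$ bounds the $p$-part of the orders of the stabilizers in codimension one.
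\end{abstract}

\tableofcontents

\section{Introduction}

\noindent{\bf Motivation.}
Let $R\rightrightarrows X$ be a flat, locally finitely presented groupoid with finite stabilizer $\Sigma\to X$, for instance the action of a finite group on a variety. Let $\pi\colon X\to Y$ be its Keel--Mori quotient. A vector bundle, a torsor or a family of curves pulled back from $Y$ is $R$-equivariant, and $\Sigma$ acts trivially on it. For any stack $\cC$ we get in this way a functor
\[
\pi^*\colon\cC(Y)\longrightarrow\cC(R,X)^\Sigma\subset\cC(R,X)
\]
to the category of equivariant objects with trivial $\Sigma$-action. We want to recognize the objects that come from $Y$ by looking only near the stabilizer.

\head{Known results.}
For tame groupoids, trivial action of the geometric stabilizers is enough. This is due to Olsson \cite{Ol12} for line bundles and certain torsors, to Alper \cite[Thm.~10.3]{Al13} for vector bundles, and to Rydh \cite[Cor.~C]{Ry20} for any algebraic stack $\cC$. For reflection groups in characteristic zero, Lonergan \cite{Lo17} and Gannon \cite{Ga22} showed that descent of sheaves can be tested one reflection at a time.

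In the wild case, Kresch \cite{Kr15} characterized the vector bundles that descend when a group of prime order acts on a normal scheme with flat quotient. Romagny, Rydh and Zalamansky \cite{RRZ} defined the {\em complexity} of a groupoid, which counts the effective epimorphisms needed to factor $j\colon R\to X\times_YX$. Their main theorem \cite[Thm.~4.2.3]{RRZ} gives $\cC(Y)\simeq\cC(R,X)^\Sigma$ when $\pi$ is flat, the complexity is at most~$1$, and $\cC$ satisfies representability conditions. They show that flatness cannot be omitted. They leave open whether the bound on the complexity is needed, and what should replace $\cC(R,X)^\Sigma$ in complexity~$2$ and beyond. The bound is restrictive: it already excludes $\mu_3$ acting on the affine line. We answer both questions.

\head{The thickened stabilizer.}
For $n\ge1$, let $P_n\subset X\times_YX$ be defined by the $n$-th power of the ideal of the diagonal. Put $\Sigma_n=j^{-1}(P_n)$, so that $\Sigma_1=\Sigma$. We say that {\em $\Sigma_n$ acts trivially} on an equivariant object if its action is induced by a stratification defined over $P_n$ (Definition~\ref{def:trivial}). For a vector bundle and $n=2$, this means that $\Sigma_2$ acts through a connection relative to $Y$. We obtain full subcategories
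\[
\cC(R,X)^\Sigma=\cC(R,X)^{\Sigma_1}\supset\cC(R,X)^{\Sigma_2}\supset\cdots,
\]
all containing the essential image of $\pi^*$. We also attach to the groupoid a number, its {\em level} (Definition~\ref{def:level}), which does not depend on $\cC$.

\head{Main new results.}
Call a stack in categories {\em admissible} if its sheaves of isomorphisms are algebraic spaces. The topology is fppf if $\pi$ is locally of finite presentation, and fpqc otherwise. The first theorem contains \cite[Thm.~4.2.3]{RRZ} as the case $n=1$. It also covers groupoids for which $j$ is not an epimorphism, and whose complexity is therefore undefined.

\medskip
{\bf Theorem~\ref{thm:general}.}
{\em Assume that $\pi$ is flat and let $\cC$ be admissible.
\begin{enumerate}
\item[\rm(1)] If the level is at most $n$, the essential image of $\pi^*$ is $\cC(R,X)^{\Sigma_n}$.
\item[\rm(2)] The level is $1$ if and only if the complexity is at most $1$. It is finite whenever $X$ is noetherian and $\pi$ is of finite presentation.
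\item[\rm(3)] The functor $\pi^*$ is fully faithful if the sheaves of homomorphisms of $\cC$ are algebraic spaces. If the complexity is locally finite, it is enough that their diagonals be representable.
\end{enumerate}}

The second theorem makes $n$ explicit. If $Y$ is normal and $y\in Y$ has codimension one, let $e_y$ be the order of the geometric stabilizer above $y$, divided by the order of the geometric stabilizer above the generic point of its component.

\medskip
{\bf Theorem~\ref{thm:normal}.}
{\em Assume that $X$ is normal and locally noetherian, that $R\rightrightarrows X$ is smooth, and that $\pi$ is flat and locally of finite presentation. Let $\cC$ be admissible and $n\ge1$. The essential image of $\pi^*$ is $\cC(R,X)^{\Sigma_n}$ in each of the following cases.
\begin{enumerate}
\item[\rm(1)] For every point $y\in Y$ of codimension one and residue characteristic $p>0$, the largest power of $p$ dividing $e_y$ is at most $pn$.
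\item[\rm(2)] The groupoid is \'etale, its complexity is at most $c$ with $c\ge2$, and $n\ge2^c-2$.
\end{enumerate}}

Taking $n=1$ in (1), we find that the conclusion of \cite{RRZ} holds unchanged, in any complexity, when no $e_y$ is divisible by the square of the residue characteristic (Corollary~\ref{cor:squarefree}). For vector bundles and groups of prime order this is the case treated by Kresch.

Section~\ref{ss:examples} shows that these statements are sharp in the following ways.
\begin{itemize}
\item The bound in (1) is optimal for every prime power, already for linear actions on the affine plane.
\item There is an action of $(\ZZ/2\ZZ)^2$ on the affine plane, of complexity $2$ and with flat quotient, for which $\Sigma$ does not detect descent of vector bundles. So the hypothesis of \cite{RRZ} cannot be weakened to ``complexity at most $2$'', and the value $n=2$ in (2) is optimal for $c=2$.
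\item For a faithful action of a finite group on a smooth curve in characteristic $p$, the conclusion of \cite{RRZ} holds if and only if no stabilizer has order divisible by $p^2$.
\item Without normality, or without flatness, no bound on $n$ in terms of the orders of the stabilizers exists.
\end{itemize}

The idea of the proof of Theorem~\ref{thm:normal} is as follows. Over a discrete valuation ring, the coefficients of a linearization are functions on a finite orbit. Trivial action of $\Sigma_n$ makes them satisfy the congruences of Whitney's extension theorem, so they are integral polynomials on any $n+1$ points. They also generate the ring of a groupoid with infinitesimal stabilizer. Lagrange's theorem for that stabilizer shows that it is enough to interpolate on more than a fraction $1/p$ of the orbit.

\head{Directions of further work.}
For $c\ge3$ we do not determine the best bound in (2); it lies between $2^{c-1}$ and $2^c-2$. We also do not know whether (2) extends to all smooth groupoids.

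\head{Organization of the article.}
Section~\ref{s:prelim} contains the results on finite epimorphisms and on interpolation, which do not involve groupoids. Section~\ref{s:thick} introduces the thickened stabilizer and the level, and studies groupoids over a discrete valuation ring. The theorems and the counter-examples are in Section~\ref{s:main}.

\section{Finite epimorphisms and interpolation}\label{s:prelim}

\subsection{The algebra of coefficients}\label{ss:coeff}

Let $g\colon T\to P$ be an integral, schematically dominant morphism of schemes. Its {\em canonical sequence} consists of the schemes $T_i=\Spec_P\cA_i$, where $\cA_0=g_*\cO_T$ and $\cA_{i+1}=\ker(\cA_i\rightrightarrows\cA_i\otimes_{\cO_P}\cA_i)$. We use the following facts from \cite[Lem.~2.1.5 and Prop.~2.3.2]{RRZ}.
\begin{enumerate}
\item[(a)] The map $g$ and its flat base changes are epimorphisms of algebraic spaces.
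\item[(b)] Each $T_i\to T_{i+1}$ is an effective epimorphism of algebraic spaces, and $T_i\times_{T_{i+1}}T_i=T_i\times_PT_i$.
\item[(c)] The sequence commutes with flat base change. It reaches $P$ after finitely many steps if $P$ is noetherian and $g$ is finite.
\end{enumerate}
An equality $f\otimes1=1\otimes f'$ in $\cA_i\otimes\cA_i$ forces $f=f'$. Hence
\begin{equation}\label{eq:kernel}
\cA_{i+1}/\cO_P=\ker\bigl(\cA_i/\cO_P\longrightarrow(\cA_i/\cO_P)\otimes\cA_i\bigr).
\end{equation}

Assume now that $T$ is a nilpotent thickening of a finite $P$-scheme. Let $\cI$ be an algebraic space over $P$, and let $\Phi\colon T\to\cI$ be a $P$-morphism whose two pullbacks to $T\times_PT$ agree. Let $z$ be a geometric point of $P$. All geometric points of $T$ above $z$ have the same image in $\cI$; let $H_z$ be the strict henselization of $\cI$ there. The \'etale stalk $(g_*\cO_T)_z$ is a finite product of strictly henselian local rings. By functoriality of strict henselization we get a homomorphism
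\[
\Phi^*\colon H_z\longrightarrow(g_*\cO_T)_z .
\]

\begin{lemma}\label{lem:coeff}
The images of these homomorphisms are the stalks of a quasi-coherent subalgebra $\cE\subset g_*\cO_T$. The morphism $\Phi$ factors through $g$ if and only if $\cE=\cO_P$.
\end{lemma}

We call $\cE$ the {\em algebra of coefficients} of $\Phi$.

\begin{proof}
We may assume that $P$ is affine. By (b), $\Phi$ factors through $T_1$, and $T_1\to P$ is injective on geometric points. Being integral and surjective, $T_1\to P$ is a universal homeomorphism.

Fix $z$, and let $U\to\cI$ be an affine \'etale neighbourhood of the corresponding point of $\cI$. By topological invariance of the \'etale site, $z$ has an affine \'etale neighbourhood $P'$ such that $T_1\times_PP'\to\cI$ lifts to $U$. Let $E'$ be the image of $\cO(U\times_PP')$ in $\cO(T_1\times_PP')$. Then $\Spec E'\to P'$ is a universal homeomorphism. So the stalk of $E'$ at a geometric point $z'$ of $P'$ is a strict henselization of $E'$, hence a quotient of $H_{z'}$. This stalk embeds in $(g_*\cO_T)_{z'}$, and is therefore the image of $\Phi^*$. Since this description is intrinsic, the algebras $E'$ glue.

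If $\cE=\cO_P$, then $P'=\Spec E'\to U\to\cI$ is a local factorization of $\Phi$. These factorizations are unique by (a), so they glue. The converse is clear on stalks.
\end{proof}

\subsection{Interpolation over a valuation ring}\label{ss:whitney}

Let $V$ be a valuation ring of rank one, with absolute value $|\cdot|$. Let $Z\subset V^d$ be a nonempty finite set, with the distance given by the maximum norm. Let $S\subset V^Z$ be the ring of functions given by polynomials in $V[x_1,\dots,x_d]$. It is a free $V$-module of rank $\#Z$. For $\sigma\in Z$, let $I_\sigma\subset S$ be the ideal of functions vanishing at $\sigma$. The next definition is an algebraic form of the compatibility condition of Whitney \cite{Wh34}.

\begin{definition}
A function $f\in V^Z$ is {\em of class $n$} if there are elements $F_\sigma\in S$ such that
\[
F_\sigma(\sigma)=f(\sigma)\quad\text{and}\quad F_\sigma-F_\tau\in(I_\sigma+I_\tau)^n\qquad(\sigma,\tau\in Z).
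\]
\end{definition}

The restriction of such a function to a subset of $Z$ is again of class $n$.

A {\em cluster} is a closed ball of radius $\ge0$ in the metric space $Z$. Two clusters are nested or disjoint. Choose a point $c_D$ in each cluster $D$. For $D\ne Z$, let $D^+$ be the smallest cluster strictly containing $D$, and choose $r_D\in V$ with $|r_D|=\diam D^+$. Then $\diam D<|r_D|$. Every point outside $D$ is at distance at least $|r_D|$ from each point of $D$, with equality for the points of $D^+$.

Put $\xi^D=(x-c_D)/r_D$. Let $\Lambda_D\subset V^Z$ consist of the functions that vanish outside $D$ and are given on $D$ by a polynomial in $\xi^D$ with coefficients in $V$. This is a $V$-algebra with unit $1_D$, free of rank $\#D$. It is local because $|\xi^D|<1$ on $D$. Set
\[
W_n=S+\sum_{D\ne Z}r_D^n\Lambda_D\qquad(n\ge0).
\]
We have $S\Lambda_D\subset\Lambda_D$, and $\Lambda_D\Lambda_{D'}\subset\Lambda_{D'}$ when $D'\subset D$. So the $W_n$ are $S$-algebras, and $V^Z=W_0\supset W_1\supset\cdots$. Note also that
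\begin{equation}\label{eq:ideal}
1_D\,I_\sigma\subset r_D\Lambda_D\qquad\text{for all }\sigma\in D^+.
\end{equation}

\begin{lemma}\label{lem:whitney}
Every function of class $n$ lies in $W_n$. If $\#Z\le n+1$, then $W_n=S$.
\end{lemma}

\begin{proof}
The clusters containing a point form a chain from $Z$ down to that point. So a function $f$ of class $n$ is the telescoping sum
\[
f=F_{c_Z}+\sum_{D\ne Z}1_D\,(F_{c_D}-F_{c_{D^+}}),
\]
and the first claim follows from \eqref{eq:ideal}.

For the second, fix $D\ne Z$ and write $\xi=\xi^D$. For each $\tau\notin D$ choose an index $i$ with $|\xi_i(\tau)|\ge1$, and put $\ell_\tau=1-\xi_i/\xi_i(\tau)$. This function vanishes at $\tau$, and its restriction to $D$ is a unit of $\Lambda_D$. The module $\Lambda_D$ is spanned by the monomials in $\xi$ of degree less than $\#D$. Indeed, modulo the maximal ideal of $V$ the filtration by degree increases strictly until it exhausts the algebra, and Nakayama's lemma applies. Hence every element of $\Lambda_D$ is equal, on all of $Z$, to a function $Q(\xi)\prod_{\tau\notin D}\ell_\tau$ with $\deg Q<\#D$. This is a polynomial in $\xi$ over $V$ of degree at most $\#Z-1\le n$. Its product with $r_D^n$ lies in $S$.
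\end{proof}

The next two lemmas are needed only for the bound in terms of the complexity.

\begin{lemma}\label{lem:doubling}
For $f\in W_{2n+1}$ we have $f\otimes1=1\otimes f$ in $W_n\otimes_SW_n$. Consequently, if $\cA_0$ is an integral $S$-algebra containing $V^Z$, then the term $\cA_c$ of its canonical sequence contains $W_{2^c-1}$.
\end{lemma}

\begin{proof}
By flatness, $W_n\otimes_VW_n$ is a ring of functions on $Z\times Z$. Let $J$ be its ideal generated by the $u_i=x_i\otimes1-1\otimes x_i$. We must show that $f\otimes1-1\otimes f\in J$. We may take $f=r_D^{2n+1}\lambda$ with $\lambda\in\Lambda_D$. The maximal clusters $D'$ disjoint from $D$ partition $Z\setminus D$. So $f\otimes1-1\otimes f$ is the sum of its restrictions to $D\times D$ and to the sets $D\times D'$ and $D'\times D$.

On $D\times D$, the function $\lambda\otimes1-1\otimes\lambda$ is a combination of the $u_i/r_D$ with coefficients in $\Lambda_D\otimes\Lambda_D$. The corresponding piece thus lies in $\sum_iu_i\,(r_D^n\Lambda_D\otimes r_D^n\Lambda_D)\subset J$.

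For $D'$ as above, $D'^+$ strictly contains $D$. Hence $|r_D|\le|r_{D'}|=|c_D-c_{D'}|$. For a suitable $i$, the function
\[
\frac{u_i}{r_{D'}}=\frac{(c_D-c_{D'})_i}{r_{D'}}+\frac{r_D}{r_{D'}}\,\xi^D_i\otimes1-1\otimes\xi_i^{D'}
\]
on $D\times D'$ is therefore a unit of the local ring $\Lambda_D\otimes\Lambda_{D'}$. Since $r_D^{2n+1}/r_{D'}$ is divisible by $r_D^nr_{D'}^n$, we get $f\otimes1_{D'}\in u_i\,(r_D^n\Lambda_D\otimes r_{D'}^n\Lambda_{D'})\subset J$. The pieces on $D'\times D$ are symmetric.

The last assertion follows by induction on $c$.
\end{proof}

\begin{lemma}\label{lem:selfdual}
Assume that $S$ is a self-dual lattice for a form $\langle f,g\rangle=\sum_\sigma w_\sigma f(\sigma)g(\sigma)$, where the $w_\sigma$ are nonzero elements of the fraction field of $V$. Let $n\ge1$ and assume that $W_{n+1}=S$. Then there is a subset $Z'\subset Z$ with $\#Z'>\#Z/2$ on which every element of $W_n$ agrees with an element of $S$.
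\end{lemma}

\begin{proof}
By Lemma~\ref{lem:whitney} we may assume that $\#Z\ge3$. Consider the clusters that are minimal among those with at least three points. They are disjoint. Remove one point from each and let $Z'$ be what remains of $Z$. Then $\#Z'\ge\frac23\#Z$.

Let $f\in r_D^n\Lambda_D$. Suppose first that $\#D^+\ge3$, and pick $\sigma\in D^+\setminus Z'$. By \eqref{eq:ideal} we have $fI_\sigma\subset W_{n+1}=S$, so $\langle f,I_\sigma\rangle\subset V$. Change the value of $f$ at $\sigma$, within the fraction field, so that $\langle f,1\rangle=0$. This does not affect $\langle f,I_\sigma\rangle$. As $S=V\oplus I_\sigma$, self-duality shows that the new function lies in $S$.

Suppose now that $D=\{\sigma\}$ and $D^+=\{\sigma,\tau\}$. For some $i$, the function $r_D1_D$ is a unit multiple of $(x_i-\tau_i)1_{D^+}$, which lies in $r_{D^+}\Lambda_{D^+}$. Hence $r_D^n\Lambda_D\subset r_{D^+}^n\Lambda_{D^+}$, and the first case applies to $D^+$.
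\end{proof}

\section{The thickened stabilizer}\label{s:thick}

\subsection{Definitions}

From now on, a {\em groupoid} is a flat, locally finitely presented groupoid $s,t\colon R\rightrightarrows X$ in algebraic spaces with finite stabilizer $\Sigma$. It is smooth or \'etale if $s$ and $t$ are. By the Keel--Mori theorem \cite{KM97,Ry13}, in the form \cite[Thm.~3.2.1]{RRZ}, it has a geometric and categorical quotient $\pi\colon X\to Y$. This quotient is universally open and commutes with flat base change, and
\[
j=(t,s)\colon R\longrightarrow P=X\times_YX
\]
is finite and surjective. The groupoid has {\em complexity at most $c$} if $j$ is schematically dominant and $\cA_c=\cO_P$ in its canonical sequence. The complexity is {\em locally finite} if this holds locally on $P$ for some $c$.

We always take $X$ to be a scheme. This loses nothing, since passing to an \'etale cover of $X$ changes neither the stack $[X/R]$ nor the complexity. Then $P$ and $R$ are schemes and the diagonal $X\to P$ is an immersion. Let $P_n\subset P$ and $P_n^{(2)}\subset X\times_YX\times_YX$ be the neighbourhoods of the diagonal $X$ defined by the $n$-th power of its ideal. Put $\Sigma_n=j^{-1}(P_n)$.

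Let $\cC$ be admissible and $\cF\in\cC(X)$. We write formulas on points with values in arbitrary schemes. Let $\cI\to P$ be the algebraic space whose points above $(x,x')$ are the isomorphisms $\cF(x')\to\cF(x)$. A {\em linearization} of $\cF$ is a $P$-morphism $\phi\colon R\to\cI$ with $\phi(\gamma\delta)=\phi(\gamma)\phi(\delta)$. The pairs $(\cF,\phi)$ form the category $\cC(R,X)$, which depends only on $[X/R]$. A pair {\em descends} if it is in the essential image of $\pi^*\colon\cC(Y)\to\cC(R,X)$.

\begin{definition}\label{def:trivial}
We say that {\em $\Sigma_n$ acts trivially} on $(\cF,\phi)$ if there is a section $\psi$ of $\cI$ over $P_n$ such that
\[
\psi(x,x')\psi(x',x'')=\psi(x,x'')\ \text{ on }P_n^{(2)},\qquad
\phi(\gamma)=\psi(t\gamma,s\gamma)\ \text{ on }\Sigma_n .
\]
These objects form the full subcategory $\cC(R,X)^{\Sigma_n}$.
\end{definition}

The first condition says that $\psi$ is a truncated stratification in the sense of Grothendieck; see \cite[\S2]{BO78}. It forces $\psi(x,x)=1$, so for $n=1$ we recover the category $\cC(R,X)^\Sigma$ of \cite{RRZ}. An object that descends lies in every $\cC(R,X)^{\Sigma_n}$, as one sees by restricting its descent datum to $P_n$.

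\subsection{The level}

We use $R$ to move $P_n$ around in $P$. Put
\[
R^{[n]}=\{(\gamma,x)\in R\times_YX\;;\;(s\gamma,x)\in P_n\},\qquad
j_n\colon R^{[n]}\to P,\quad(\gamma,x)\mapsto(t\gamma,x).
\]
Then $R^{[1]}=R$ and $j_1=j$, and $R^{[n]}$ is a nilpotent thickening of $R$. In particular $j_n$ is integral and surjective. Let $\cB_n=j_{n*}\cO_{R^{[n]}}$.

\begin{definition}\label{def:level}
The {\em level} of the groupoid is the infimum of the numbers $a+b-1$, taken over the integers $1\le a\le b$ for which both maps
\[
\cO_P\longrightarrow\cB_a\qquad\text{and}\qquad\cB_a/\cO_P\longrightarrow(\cB_a/\cO_P)\otimes\cB_b
\]
are injective.
\end{definition}

\begin{prop}\label{prop:level}
The level is $1$ if and only if the complexity is at most $1$. It is finite if $X$ is noetherian and $\pi$ is of finite presentation.
\end{prop}

\begin{proof}
The first claim follows from \eqref{eq:kernel}. In the second, $P$ is noetherian and the $\cB_n$ are coherent. It suffices to show that for every coherent sheaf $M$ on $P$, the decreasing sequence $M_n=\ker(M\to M\otimes\cB_n)$ is eventually zero. One then applies this to $\cO_P$ and to $\cB_a/\cO_P$.

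Let $z$ be an associated point of $M$ and let $z'$ be a point of $R\subset R\times_YX$ above it. The map $R\times_YX\to P$, $(\gamma,x)\mapsto(t\gamma,x)$, is flat. So $M_z$ embeds in $M_z\otimes\cO_{R\times_YX,z'}$, and Krull's intersection theorem gives $\bigcap_n(M_n)_z=0$. The socle of $M_z$ has finite length, so it meets $(M_n)_z$ trivially for large $n$. There are finitely many such $z$. For large $n$ the sheaf $M_n$ thus has no associated point.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $\psi$ be as in Definition~\ref{def:trivial}. The formula $\Phi(\gamma,x)=\phi(\gamma)\psi(s\gamma,x)$ defines a $P$-morphism $\Phi\colon R^{[n]}\to\cI$ extending $\phi$. If $t\gamma=t\gamma'$ and $(s\gamma,s\gamma',x)\in P_n^{(2)}$, then $\Phi(\gamma,x)=\Phi(\gamma',x)$.
\end{lemma}

\begin{proof}
Only the last claim needs proof. The arrow $\gamma^{-1}\gamma'$ lies in $\Sigma_n$, so
\[
\Phi(\gamma',x)=\phi(\gamma)\psi(s\gamma,s\gamma')\psi(s\gamma',x)=\phi(\gamma)\psi(s\gamma,x).\qedhere
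\]
\end{proof}

\subsection{Groupoids over a discrete valuation ring}\label{ss:dvr}

We use some standard facts on gerbes. A reduced, locally noetherian algebraic stack with finite diagonal and only one point is a gerbe over a field \cite[Tag~06QK]{SP}. Such a gerbe is smooth over that field, and any morphism to it from the spectrum of a field is flat. In particular, if $X$ is reduced and locally noetherian and $Y$ is the spectrum of a field, then $[X/R]$ is a gerbe over $Y$. In that case $j$ is faithfully flat, of degree the order of the stabilizer.

In this subsection $A$ is a strictly henselian discrete valuation ring, with uniformizer $\varpi$ and fraction field $K$. The next lemma refines the slicing argument of \cite{KM97}.

\begin{lemma}\label{lem:slice}
Let $R\rightrightarrows X$ be a smooth groupoid, with $X$ normal, whose quotient $X\to\Spec A$ is flat and locally of finite presentation. Let $e$ be the ratio of the orders of the special and generic stabilizers. There are a separable extension $L/K$ of degree $e$, with valuation ring $B$, and an immersion $X'=\Spec B\to X$ such that $X'\to[X/R]$ is an fppf cover. The restricted groupoid $R'\rightrightarrows X'$ is finite and flat. If $R\rightrightarrows X$ is \'etale, then $X'$ is open in $X$.
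\end{lemma}

\begin{proof}
Let $\cX=[X/R]$. Its generic fibre is a gerbe over $K$, so $X_K$ is smooth over $K$. Its reduced special fibre $\cG$ is a gerbe over a finite extension $\kappa$ of the residue field of $A$. So the reduced special fibre $X_0=X\times_\cX\cG$ of $X$ is smooth over the separably closed field $\kappa$.

Since $X$ is normal, $X_0$ is a Cartier divisor near its generic points. Choose a point $u\in X_0(\kappa)$ at which it is Cartier. Choose functions $y_1,\dots,y_d$ on an irreducible affine neighbourhood $U\subset X$ of $u$ that restrict to a regular system of parameters of $X_0$ at $u$.

We may arrange that their common zero scheme in $U_K$ is \'etale over $K$. To see this, let $w_1,\dots,w_m$ generate $\cO(U)$ over $A$, and replace $y_i$ by $y_i+\varpi(c_{i0}+\sum_lc_{il}w_l)$ with $c_{il}\in A$. This does not change the restrictions to $X_0$. The scheme $U_K$ is smooth of dimension $d$. At each of its geometric points, the values and differentials of the new functions depend on $(c_{il})$ through a surjective affine map. The condition that all values vanish and the differentials are dependent has codimension $d+1$ (it is empty if $d=0$). So the bad parameters are not Zariski dense, and we can avoid them because $A$ is infinite.

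Now $B=\cO_{X,u}/(y_1,\dots,y_d)$ is a discrete valuation ring, and $X'\cap X_0=\Spec\kappa$. As $A$ is henselian, $B$ is finite over $A$ and $X'$ is open in the zero scheme of the $y_i$. The fraction field $L$ of $B$ is separable over $K$. In the \'etale case $d=0$, so $X'$ is open in $X$.

The map $X'\to\cX$ is surjective, and it is flat over the generic gerbe. Its base change to $X$ is $t\colon s^{-1}(X')\to X$. For a geometric point $x$ of $X_0$, the map $s\colon t^{-1}(x)\to X_0$ is a base change of $x\to\cG$, hence flat. So the $s^*y_i$ form a regular sequence on $t^{-1}(x)$ at the points above $u$. The slicing criterion for flatness now shows that $X'\to\cX$ is flat.

Finally $R'$ is finite over $X'\times_AX'$, hence finite and flat over $X'$. Its closed fibre over $X'$ is $\Spec\kappa\times_\cG\Spec\kappa$, so its rank is the order of the special stabilizer. On the generic fibre, the rank is $[L:K]$ times the order of the generic stabilizer. Hence $[L:K]=e$.
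\end{proof}

Fix now a separable extension $L/K$ of degree $e$, with valuation ring $B$. Let $V$ be the integral closure of $A$ in an algebraic closure of $K$. It is a valuation ring of rank one with algebraically closed residue field $k$. Let $Z=\Hom_A(B,V)$ and fix $\sigma_0\in Z$. Generators of $B$ over $A$ embed $Z$ in some $V^d$, and the ring $S$ of Section~\ref{ss:whitney} is then $V\otimes_AB$. We view $b\otimes b'\in L\otimes_KL$ as the function $\sigma\mapsto\sigma_0(b)\sigma(b')$ on $Z$.

\begin{prop}\label{prop:lagrange}
Let $E$ be a local ring, finite over $A$, with $B\otimes_AB\subset E\subset L\otimes_KL$. Assume that the groupoid law of $\Spec(L\otimes_KL)\rightrightarrows\Spec L$ extends to $\Spec E\rightrightarrows\Spec B$. If $k$ has characteristic $0$, then $E=B\otimes_AB$. If $k$ has characteristic $p>0$, the same holds under either of the following conditions.
\begin{enumerate}
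\item[\rm(1)] There is a subset $Z'\subset Z$ with $\#Z'>e/p$ on which every element of $E$ agrees with an element of $S$.
\item[\rm(2)] Every element of $E$ is of class $n$, and the largest power $q$ of $p$ dividing $e$ is at most $pn$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x$ be the unique $k$-point of $\Spec B$ over $A$. Let $F=\Spec(k\otimes_BE)$ be the scheme of arrows with target $x$. It is local of length $e$. The stabilizer $G\subset F$ of $x$ is therefore an infinitesimal group scheme. It acts freely on $F$, and two arrows have the same source exactly when they differ by a point of $G$. So the source map identifies $F/G$ with a closed subscheme $O\subset\Spec(k\otimes_AB)$, the orbit of $x$, and
\[
e=\length(G)\cdot\length(O).
\]
The length of $O$ is the rank of the map $k\otimes_AB\to k\otimes_BE$. By Nakayama's lemma it is enough to prove that $G$ is trivial. This is automatic in characteristic $0$. In characteristic $p$, the length of $G$ is a power of $p$.

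(1) The algebras $S$ and $V\otimes_BE$ have the same image in $V^{Z'}$, and this image is free of rank $\#Z'$. Reducing modulo the maximal ideal of $V$ gives $\length(O)\ge\#Z'>e/p$. Hence $G$ is trivial.

(2) We may assume that $q>1$, since the length of $G$ divides $e$. Let $K'$ be the maximal tamely ramified subextension of $L/K$, with valuation ring $A'$. Since $A$ is strictly henselian, $[L:K']=q$. Let $E'$ be the image of $E$ in $L\otimes_{K'}L$. It defines a closed subgroupoid of $\Spec E$, namely the flat closure of a subgroupoid of the generic fibre.

Among the $q$ points of $Z$ that agree with $\sigma_0$ on $A'$, choose $q/p+1\le n+1$ points. By Lemma~\ref{lem:whitney}, every element of $E$ is given on these points by a polynomial over $V$. So (1), applied over $A'$, gives $E'=B\otimes_{A'}B$.

The orbit $O$ is stable under this subgroupoid. By flat descent it is the preimage of a closed subscheme of $\Spec(k\otimes_AA')$, so its length is divisible by $q$. Then $\length(G)$ divides $e/q$, which is prime to $p$. Hence $G$ is trivial.
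\end{proof}

\section{Main theorems}\label{s:main}

\subsection{Descent in arbitrary complexity}

\begin{lemma}\label{lem:datum}
Assume that $\pi$ is flat, and let $\Phi$ be as in Lemma~\ref{lem:glue}. Suppose that for some $a\le n$ the map $j_a$ is schematically dominant and $\Phi|_{R^{[a]}}$ factors through it. Then $(\cF,\phi)$ descends.
\end{lemma}

\begin{proof}
Write $\Phi|_{R^{[a]}}=\Psi j_a$, where $\Psi$ is a section of $\cI$ over $P$. Then $\Psi j=\phi$, and in particular $\Psi(x,x)=1$. We claim that
\[
\Psi(t\gamma,x)=\phi(\gamma)\Psi(s\gamma,x)\qquad\text{on }R\times_YX .
\]
The base change of $j_a$ along the flat map $(\gamma,x)\mapsto(s\gamma,x)$ is an epimorphism. So we may assume that $(s\gamma,x)=j_a(\delta,x)$ for some $\delta$. The claim then reads $\Phi(\gamma\delta,x)=\phi(\gamma)\Phi(\delta,x)$, which is clear.

It follows that the morphism
\[
X\times_YP\longrightarrow\cI,\qquad(x_0,x_1,x_2)\longmapsto\Psi(x_0,x_1)^{-1}\Psi(x_0,x_2)
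\]
is $R$-invariant in $x_0$. Since $P\to Y$ is flat, $X\times_YP\to P$ is a categorical quotient, so this morphism does not depend on $x_0$. Setting $x_0=x_1$ shows that it equals $\Psi(x_1,x_2)$. Thus $\Psi$ is a descent datum along $\pi$ that induces $\phi$. It is effective, because $\pi$ is faithfully flat and open, hence a covering for the topology in use.
\end{proof}

\begin{theorem}\label{thm:general}
Let $R\rightrightarrows X$ be a groupoid whose quotient $\pi$ is flat, and let $\cC$ be admissible.
\begin{enumerate}
\item[\rm(1)] If the level is at most $n$, the essential image of $\pi^*$ is $\cC(R,X)^{\Sigma_n}$.
\item[\rm(2)] The level is $1$ if and only if the complexity is at most $1$. It is finite whenever $X$ is noetherian and $\pi$ is of finite presentation.
\item[\rm(3)] The functor $\pi^*$ is fully faithful if the sheaves of homomorphisms of $\cC$ are algebraic spaces. If the complexity is locally finite, it is enough that their diagonals be representable.
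\end{enumerate}
\end{theorem}

In particular, for vector bundles and for stacks in groupoids with representable diagonal, (1) gives an equivalence $\cC(Y)\simeq\cC(R,X)^{\Sigma_n}$.

\begin{proof}
(1) Take $a\le b$ as in Definition~\ref{def:level}, with $a+b-1\le n$. Let $(\cF,\phi)\in\cC(R,X)^{\Sigma_n}$. Consider a point $((\gamma,x),(\gamma',x))$ of $R^{[a]}\times_PR^{[b]}$. The ideal of the diagonal pulls back along $(s\gamma,s\gamma',x)$ to a sum $J+J'$ with $J^a=J'^b=0$. So this triple lies in $P_n^{(2)}$. By Lemma~\ref{lem:glue}, the two pullbacks of $\Phi$ to $R^{[a]}\times_PR^{[b]}$ agree.

In particular $\Phi|_{R^{[a]}}$ has an algebra of coefficients $\cE\subset\cB_a$. For $h\in H_z$ we have $\Phi^*h\otimes1=1\otimes\Phi^*h$ in $(\cB_a\otimes\cB_b)_z$. So $\cE/\cO_P$ maps to zero in $(\cB_a/\cO_P)\otimes\cB_b$, which gives $\cE=\cO_P$. We conclude by Lemmas~\ref{lem:coeff} and~\ref{lem:datum}.

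(2) This is Proposition~\ref{prop:level}.

(3) An equivariant morphism $f\colon\pi^*\cG_1\to\pi^*\cG_2$ is an invariant $Y$-morphism from $X$ to $\mathcal Hom(\cG_1,\cG_2)$. If the target is an algebraic space, it factors uniquely through $Y$.

In the second case we iterate the argument of \cite{RRZ}. The locus where the two pullbacks of $f$ to $P$ agree is a monomorphism of algebraic spaces $P'\to P$, and $j$ factors through it. By fact (b) of Section~\ref{ss:coeff} and induction, so does each term of the canonical sequence of $j$. Hence $P'=P$, and $f$ descends uniquely along $\pi$.
\end{proof}

\subsection{The optimal thickening for normal schemes}

Suppose that $X$ is normal and locally noetherian and that $\pi$ is flat and locally of finite presentation. Then $Y$ is normal and locally noetherian too, so the numbers $e_y$ of the introduction are defined. They are integers by Lemma~\ref{lem:slice}.

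\begin{theorem}\label{thm:normal}
Let $R\rightrightarrows X$ be a smooth groupoid with $X$ normal and locally noetherian. Assume that $\pi$ is flat and locally of finite presentation. Let $\cC$ be admissible and $n\ge1$. The essential image of $\pi^*$ is $\cC(R,X)^{\Sigma_n}$ in each of the following cases.
\begin{enumerate}
\item[\rm(1)] For every point $y\in Y$ of codimension one and residue characteristic $p>0$, the largest power of $p$ dividing $e_y$ is at most $pn$.
\item[\rm(2)] The groupoid is \'etale, its complexity is at most $c$ with $c\ge2$, and $n\ge2^c-2$.
\end{enumerate}
\end{theorem}

Step 1 below shows that $j$ is schematically dominant. So the complexity is locally finite, and both parts of Theorem~\ref{thm:general}(3) apply here.

\begin{proof}
Let $(\cF,\phi)\in\cC(R,X)^{\Sigma_n}$.

\head{Step 1. Reduction to a discrete valuation ring.}
Above the generic points of $Y$, the map $j$ is faithfully flat (Section~\ref{ss:dvr}). As $P$ is flat over $Y$, it follows that $j$ is schematically dominant. By Lemma~\ref{lem:glue}, the two pullbacks of $\phi$ to $R\times_PR$ agree. Let $\cE\subset j_*\cO_R$ be the algebra of coefficients of $\phi$. By Lemmas~\ref{lem:coeff} and~\ref{lem:datum}, the object descends if and only if $\cE=\cO_P$. This equality holds above the generic points of $Y$, by flat descent along $j$.

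Let $A$ be a noetherian normal domain with fraction field $K$, and let $M$ be a flat $A$-module. Tensoring the exact sequence $0\to A\to K\to\bigoplus_{\operatorname{ht}\mathfrak p=1}K/A_{\mathfrak p}$ with $M$ shows that $M=\bigcap_{\mathfrak p}M_{\mathfrak p}$ inside $M\otimes K$. Now $\cO_P$ is flat over $Y$, and $\cE$ is torsion-free over $Y$. So it is enough to prove that $\cE=\cO_P$ above each point $y$ of codimension one.

This is a statement about \'etale stalks. We may therefore assume that $Y=\Spec A$, where $A$ is the strict henselization at $y$, and we must show that $(\cF,\phi)$ descends. This property depends only on the quotient stack, and the conditions of Definition~\ref{def:trivial} pass to a restricted groupoid. By Lemma~\ref{lem:slice} we may thus assume that
\[
X=\Spec B,\qquad R=\Spec C,\qquad[L:K]=e_y,
\]
where $C$ is finite and flat over $B$, and $L/K$ is separable. The groupoid need no longer be smooth. In case (2), however, it is still \'etale, and its complexity is still at most $c$ by flat base change. We use the notation $V,k,Z,\sigma_0,S$ of Section~\ref{ss:dvr}.

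\head{Step 2. The coefficients form a groupoid.}
The scheme $X$ has a unique $k$-point $x$ over $A$, and $P=\Spec(B\otimes_AB)$ is strictly local. Let $H$ be the strict henselization of $\cI$ at the identity of $\cF(x)$. The algebra of coefficients is the image $E$ of $\phi^*\colon H\to C$. It is local and finite over $A$, and by Step 1 we have $B\otimes_AB\subset E\subset L\otimes_KL$.

We shall use the following remark twice. A local ring $\Lambda$ integral over $A$ is strictly henselian and has a unique $k$-point over $A$. So a morphism $\Spec\Lambda\to\cI$ that sends this point to the identity of $\cF(x)$ induces a homomorphism $H\to\Lambda$, functorially in $\Lambda$.

The linearization factors through a morphism $\bar\phi\colon\Spec E\to\cI$. Apply the remark to $\Lambda=E\otimes_BE$ and to the morphism $(\gamma,\delta)\mapsto\bar\phi(\gamma)\bar\phi(\delta)$. We get a homomorphism $H\to E\otimes_BE$. Its target embeds in $C\otimes_BC$, because $E$ and $C$ are flat over $B$ on both sides. As $\phi(\gamma\delta)=\phi(\gamma)\phi(\delta)$, the composite $H\to C\otimes_BC$ is $\phi^*$ followed by the comultiplication. So the comultiplication maps $E$ into $E\otimes_BE$. In the same way, the morphism $\gamma\mapsto\bar\phi(\gamma)^{-1}$ shows that $E$ is stable under inversion. Hence $\Spec E\rightrightarrows\Spec B$ is a groupoid as in Proposition~\ref{prop:lagrange}.

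\head{Step 3. The coefficients are of class $n$.}
Let $f=\phi^*h$ with $h\in H$. Since $j$ is finite and surjective, for each $\sigma\in Z=X(V)$ there is an arrow $\gamma_\sigma\in R(V)$ from $\sigma$ to $\sigma_0$. The value of $f$ at $\sigma$, as a function on $Z$, is $f(\gamma_\sigma)$.

Let $\xi\in X(S)$ be the point given by $B\to V\otimes_AB$. Then $(\gamma_\sigma,\xi)$ is a point of $R^{[n]}$ with values in $S/I_\sigma^n$. By the remark, $\Phi(\gamma_\sigma,\xi)$ induces a homomorphism $H\to S/I_\sigma^n$. Let $F_\sigma\in S$ lift the image of $h$. As $\Phi$ extends $\phi$, we have $F_\sigma(\sigma)=f(\gamma_\sigma)$.

Over the ring $S/(I_\sigma+I_\tau)^n$, the triple $(\sigma,\tau,\xi)$ lies in $P_n^{(2)}$. Lemma~\ref{lem:glue} gives $\Phi(\gamma_\sigma,\xi)=\Phi(\gamma_\tau,\xi)$ over this ring. Hence $F_\sigma-F_\tau\in(I_\sigma+I_\tau)^n$, and $f$ is of class $n$.

\head{Step 4. Conclusion.}
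We must show that $E=B\otimes_AB$. In residue characteristic $0$, and in case (1), this is now Proposition~\ref{prop:lagrange}.

In case (2), the finite \'etale $V$-algebra $V\otimes_BC$ is the ring of all functions on the set of arrows with target $\sigma_0$. So it contains $V^Z$. Its canonical sequence over $S$ has $\cA_c=S$, by flat base change. Lemma~\ref{lem:doubling} gives $W_{2^c-1}=S$, and hence $W_{n+1}=S$. Let $\delta$ generate the different of $B/A$. Then $B$ is self-dual for the form $\operatorname{Tr}(bb'/\delta)$, so $S$ is self-dual for the weights $w_\sigma=1/\sigma(\delta)$. By Step 3 and Lemma~\ref{lem:whitney} we have $E\subset W_n$. Lemma~\ref{lem:selfdual} then provides the subset required in Proposition~\ref{prop:lagrange}(1).
\end{proof}

\begin{corollary}\label{cor:squarefree}
Let $R\rightrightarrows X$ be any groupoid with $X$ normal and locally noetherian, and with $\pi$ flat and locally of finite presentation. Assume that no $e_y$ is divisible by the square of the residue characteristic of $y$. Then for every admissible $\cC$, the essential image of $\pi^*$ is $\cC(R,X)^\Sigma$.
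\end{corollary}

\begin{proof}
The category $\cC(R,X)^\Sigma$ depends only on the stack $[X/R]$ \cite[\S4.4]{RRZ}. Let $X'\to[X/R]$ be a smooth atlas. The space $X\times_{[X/R]}X'$ is smooth over $X$ and is an fppf cover of $X'$. So $X'$ inherits the hypotheses on $X$, and Theorem~\ref{thm:normal}(1) applies to it with $n=1$.
\end{proof}

\subsection{Counter-examples}\label{ss:examples}

Two of our examples come from the following construction. Let $A_0$ be a domain of characteristic $p$, and let $G\subset A_0$ be a finite additive subgroup. Let $G$ act on $X=\Spec A_0[x]$ by translation. The polynomial $\Pi(x)=\prod_{g\in G}(x+g)$ is additive, and $Y=\Spec A_0[\Pi(x)]$. So $\pi$ is finite and flat, and
\[
P=\Spec A_0[x,u]/(\Pi(u)),\qquad\Sigma_n=\coprod_{g\in G}V(g^n)\subset G\times X .
\]
Here $j^*u=g$ on $\{g\}\times X$. An additive map $f\colon G\to A_0$ defines a linearization
\[
\phi(g)=\begin{pmatrix}1&f(g)\\0&1\end{pmatrix}
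\]
of the trivial bundle of rank two. If $f(g)\in g^nA_0$ for all $g$, then $\Sigma_n$ acts trivially, with $\psi=1$. If the bundle descends, then $\phi$ factors through $j$. Setting $x=0$, we see that $f$ is then given on $G$ by a polynomial in $A_0[u]$.

\begin{prop}\label{prop:sharp}
Let $q\ge p^2$ be a power of $p$, and let $k$ be a field containing $\FF_q$. Let the additive group $\FF_q$ act on the affine plane over $k$ by $\lambda\cdot(x,z)=(x+\lambda z,z)$. The quotient is flat and the complexity is at most $\lceil\log_2q\rceil$. There is an equivariant vector bundle of rank two on which $\Sigma_{q/p-1}$ acts trivially and which does not descend.
\end{prop}

\begin{proof}
Take $A_0=k[z]$ and $G=\FF_q\,z$. Put $m=q/p$ and $f(\lambda z)=\lambda^mz^{m-1}$. This map is additive, and $\Sigma_{m-1}$ acts trivially. Suppose that $f(\lambda z)=F(z,\lambda z)$ for a polynomial $F$. Comparing coefficients of $z^{m-1}$, we find that $\lambda^m$ agrees on $\FF_q$ with a polynomial of degree less than $m$. This is impossible since $m<q$.

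The map $j$ is a flat base change of the inclusion of graded rings
\[
S=k[z,u]/(u^q-z^{q-1}u)\subset\cA_0=k[z]^{\FF_q}.
\]
Put $Q_i=\cA_i/S$. Every function on $\FF_q$ is a polynomial of degree at most $q-1$, so $Q_0$ vanishes in degrees $\ge q-1$. By \eqref{eq:kernel}, $Q_{i+1}$ is a graded quotient of $\Tor_1^S(Q_i,Q_i)$. If $Q_i$ lives in degrees $\ge d$, a minimal graded free resolution shows that this $\Tor$ lives in degrees $\ge2d+1$. Hence $Q_c\subset Q_0$ lives in degrees $\ge2^c-1$, and it is zero as soon as $2^c\ge q$.
\end{proof}

In this example $e_y=q$ along $z=0$, so Theorem~\ref{thm:normal}(1) is optimal. For $q=4$ we get a bundle with trivial $\Sigma$-action that does not descend. The complexity is then exactly $2$, by Theorem~\ref{thm:general}. For $q=2^c$ we see that the bound in Theorem~\ref{thm:normal}(2) cannot be lowered below $2^{c-1}$.

\begin{prop}
Let a finite group $G$ act faithfully on a smooth connected curve $X$ over an algebraically closed field of characteristic $p>0$. The following are equivalent.
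\begin{enumerate}
\item[\rm(1)] No stabilizer $G_x$ has order divisible by $p^2$.
\item[\rm(2)] For every admissible $\cC$, every object of $\cC(G\times X,X)^\Sigma$ descends.
\item[\rm(3)] Every equivariant line bundle with trivial $\Sigma$-action descends.
\end{enumerate}
\end{prop}

\begin{proof}
Corollary~\ref{cor:squarefree} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. Suppose that $G_x$ has order $mq$, where $m$ is prime to $p$ and $q\ge p^2$ is a power of $p$. Let $D$ be the reduced orbit of $x$, and consider the equivariant line bundle $\cO_X(-mpD)$. It does not descend, because the valuation at $x$ of a nonzero invariant rational function is divisible by $mq$.

It remains to see that $\Sigma$ acts trivially, and it is enough to check this near $x$. Let $z$ be a uniformizer at $x$, let $g\in G_x$, and put $w=g(z)/z$. Then $z(w-1)$ vanishes on the fixed scheme of $g$, and $g$ multiplies the local generator $z^{mp}$ by $w^{mp}$. The function $w^m-1$ is divisible by $w-1$. It is also divisible by $z$, since $g\mapsto w(x)$ is a character of $G_x$. So $w^{mp}-1=(w^m-1)^p$ is divisible by $z(w-1)$.
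\end{proof}

The last two examples show that no bound in terms of the orders of the stabilizers survives without normality or without flatness. In both, $k$ is a field of characteristic $2$.

\begin{exam}
Let $n\ge2$, and let $A_0$ be the non-normal domain $k[a,b,v,w]/(av^n-bw^n)$. Take $G=\{0,v,w,v+w\}$, and define $f$ by $f(v)=f(w)=av^n=bw^n$ and $f(0)=f(v+w)=0$. The quotient is flat, $G$ has order $4$, and $\Sigma_n$ acts trivially.

Suppose that $f$ is given by $F\in A_0[u]$. Then $(u-v)(u-w)$ divides $F-av^n$. Setting $u=0$ gives $av^{n-1}\in wA_0$. This is false, since $A_0/wA_0=k[a,b,v]/(av^n)$. So the bundle does not descend.
\end{exam}

\begin{exam}
Let $n\ge2$ be even, and put
\[
B=k[x_1,x_2,x_3,z_1,z_2,z_3]/(\theta),\qquad\theta=z_1^{n+1}+z_2^{n+1}+z_3^{n+1}.
\]
This hypersurface is singular only in codimension two, hence normal. Let $G=\{1,g\}$ act on $X=\Spec B$ by $g(x_i)=x_i+z_i$ and $g(z_i)=z_i$. In the polynomial ring, $f=\sum z_i^nx_i$ satisfies $f+g(f)=\theta$. So $f$ defines a linearization of the trivial $\mathbb G_a$-torsor on $X$. As $f\in(z_1,z_2,z_3)^n$, the action of $\Sigma_n$ is trivial.

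If this torsor descended to the affine scheme $Y$, it would be trivial there, and $f$ would be a coboundary. By homogeneity, $f=h+g(h)+\lambda\theta$ in the polynomial ring, with $\lambda\in k$. Applying $1+g$ gives $\theta=0$, which is absurd. Here the action is free in codimension one, so the only hypothesis of Theorem~\ref{thm:normal}(1) that can fail is the flatness of $\pi$. A non-reduced example with $n=1$ is given in \cite[\S4.5]{RRZ}.
\end{exam}

\begin{thebibliography}{KM97}

\bibitem[Al13]{Al13} J.~Alper, {\em Good moduli spaces for Artin stacks}, Ann. Inst. Fourier 63 (2013).

\bibitem[BO78]{BO78} P.~Berthelot, A.~Ogus, {\em Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem[Ga22]{Ga22} T.~Gannon, {\em The coarse quotient for affine Weyl groups and pseudo-reflection groups}, arXiv:2206.00175.

\bibitem[KM97]{KM97} S.~Keel, S.~Mori, {\em Quotients by groupoids}, Ann. of Math. 145 (1997).

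\bibitem[Kr15]{Kr15} A.~Kresch, {\em Descent of vector bundles under wildly ramified extensions}, Michigan Math. J. 64 (2015).

\bibitem[Lo17]{Lo17} G.~Lonergan, {\em A remark on descent for Coxeter groups}, arXiv:1707.01156.

\bibitem[Ol12]{Ol12} M.~Olsson, {\em Integral models for moduli spaces of $G$-torsors}, Ann. Inst. Fourier 62 (2012).

\bibitem[RRZ]{RRZ} M.~Romagny, D.~Rydh, G.~Zalamansky, {\em The complexity of a flat groupoid}, Doc. Math. 23 (2018); arXiv:1609.00516.

\bibitem[Ry13]{Ry13} D.~Rydh, {\em Existence and properties of geometric quotients}, J. Algebraic Geom. 22 (2013).

\bibitem[Ry20]{Ry20} D.~Rydh, {\em A generalization of Luna's fundamental lemma for stacks with good moduli spaces}, arXiv:2008.11118.

\bibitem[SP]{SP} The Stacks Project Authors, {\em The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Wh34]{Wh34} H.~Whitney, {\em Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. 36 (1934).

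\end{thebibliography}

\end{document}
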